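# Attacks on quantum key distribution with any public hash function, and authentication with minimal key consumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacher et al. broke three versions of BB84 whose messages are authenticated through the digest of a public hash function. They modelled that function as random. Their information-theoretically secure (ITS) repair uses a key that grows with the message length. We strengthen both results.

First, all three protocols are broken for *every* public hash function, even when the digest length is a small constant fraction of the block length $N$. The eavesdropper alters one classical message and, except with exponentially small probability, learns the common final key. Under immediate authentication the attack also defeats every classical authentication code with at most $\log N-O(1)$ key bits.

Second, quantum tags remove this barrier. We give a non-interactive, polynomial-time code with forgery probability $\epsilon$ and a key of $2\log(1/\epsilon)+6$ bits, whatever the message length. No scheme based on a classical key can use fewer than $2\log(1/\epsilon)$ bits, even with quantum interaction.

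**Keywords:** Quantum key distribution · Message authentication · Collision attacks · Key consumption

## 1 Introduction

In the BB84 protocol [2] for quantum key distribution (QKD), Alice sends random bits encoded in random bases, and Bob measures them in random bases of his own. The rest of the protocol is classical. *Sifting* discards the positions where the bases differ, *error correction* makes the remaining strings equal, and *privacy amplification* compresses them into a key.

An eavesdropper, Eve, who can rewrite the classical messages defeats this procedure. The messages therefore carry authentication tags, and each tag costs secret key. This paper asks which economies in that cost are fatal and how small the cost can be.

### 1.1 Related work

Peev et al. [3] proposed saving key by authenticating only a public digest of each message. Weaknesses were reported in [4, 5]. Pacher et al. [1] then gave complete attacks on three versions of BB84, assuming that the hash function acts randomly on the relevant messages. They conjectured that such attacks exist whenever collisions can be found and no further key is spent. They also proved that the construction becomes almost strongly universal exactly when the public function is replaced by a keyed almost universal family. The need to protect the sifting message was noted earlier by Lütkenhaus [6].

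Classical non-interactive codes, such as those of Wegman and Carter [7], need a key that grows at least logarithmically with the message length $n$; see the recent survey [8]. Recent QKD schemes [9, 10] reduce the number of such keys per round. With $\log^*n$ rounds of interaction, $2\log(1/\epsilon)+O(1)$ bits suffice, and this is optimal for classical protocols [11, 12].

Quantum tags for classical messages were proposed in [13]. Nikolopoulos and Fischlin [14] found no advantage for a broad class of schemes with pure-state tags.

### 1.2 New results

1. We prove the conjecture of [1] for the three protocols studied there, with no assumption on the hash function except its output length (Theorem 1). On lossy links, the first protocol also falls without quantum memory (Theorem 2).
2. We extend the attack to every classical code with a short key (Corollary 1).
3. We construct a non-interactive ITS code whose key length is independent of the message length (Theorem 3). To our knowledge it is the first such code. Its key is within six bits of the optimum over all interactive quantum protocols (Theorem 4).

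### 1.3 Structure of the paper

Section 2 fixes the setting. Section 3 contains the attacks, Section 4 the countermeasure and its optimality, and Section 5 the conclusions. The longer proofs are in the appendices.

## 2 Authentication in QKD

We write $\log$ for the binary logarithm and $d_H$ for Hamming distance.

### 2.1 Message authentication codes

**Definition 1.** An authentication scheme is *$\epsilon$-secure* if undisturbed runs always succeed and, in one run, Eve makes Bob accept a message that Alice has not sent with probability at most $\epsilon$. Eve is computationally unbounded, may choose Alice's message, and controls all communication and its timing.

The *two-step code* of [3] has the tag $h_k(f(m))$. Here $f$ is public and has $\ell$ output bits, while $h_k$ depends on the secret key $k$. If $f(\tilde m)=f(m)$, the tag of $m$ is also valid for $\tilde m$. Our attacks use no other property of the code.

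### 2.2 The protocols

Alice sends $N$ qubits. One party announces its bases. The other party, whom we call the *selector*, replies with the *mask* $c\in\{0,1\}^N$ marking the positions where the bases agree. Each party restricts its raw key to those positions, which gives the sifted keys $s^A$ and $s^B$.

Alice then sends a syndrome and a confirmation hash. Bob corrects his key and reports the error rate. Finally Alice announces a privacy amplification function. The three versions in [1] differ as follows.

| Protocol | Messages before the mask | Selector | Authentication |
|---|---|---|---|
| 1 | Bob's acknowledgement, Alice's bases | Bob | immediate: one tag per message |
| 2 | Bob's nonce, Alice's bases | Bob | delayed: one tag per direction |
| 3 | Bob's bases | Alice | immediate: one tag per message |

In Protocol 2, Bob's tag covers the nonce, the mask and the error rate. Alice's tag covers her own classical messages.

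Devices are noiseless, and Eve may install ideal channels. We say that reconciliation *tolerates $w$ errors* if it succeeds whenever $d_H(s^A,s^B)\le w$. If it can fail on such inputs, its failure probability is added to the bounds below.

## 3 Attacks against non-ITS authentication in QKD

### 3.1 Subsequences selected by a prescribed set of masks

As in [1], Eve makes one party's sifted key appear as a subsequence of the other party's raw key. Her mask must also have the right digest. These requirements must be met together, because flipping one mask bit to repair the digest shifts all later key bits.

Fix a target string $s\in\{0,1\}^L$. For a mask $c$ of weight $L$ and a string $x\in\{0,1,\perp\}^N$, put
$$\Delta_s(c,x)=d_H(x|_c,\,s),$$
where $x|_c$ is the subsequence selected by $c$. The symbol $\perp$ stands for an unknown bit and always counts as an error.

For $0<p\le1/2$, let $\mu$ be the product measure on masks in which each bit is $1$ with probability $p$. Let $\nu$ be the product measure on strings that gives $0,1,\perp$ the probabilities $p,p,1-2p$. For $p=1/2$ both are uniform on $\{0,1\}^N$.

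In the next two lemmas, $\mathcal F$ is any set of masks of weight $L$ and $\mathcal G$ is any set of strings.

**Lemma 1.** If $\Delta_s\ge w\ge0$ on $\mathcal F\times\mathcal G$, then
$$\mu(\mathcal F)\nu(\mathcal G)\le e^{-w^2/N}.$$
If moreover $w\le2pN$, then $\mu(\mathcal F)\nu(\mathcal G)\le e^{-w^2/(5pN)}$.

In Protocol 2 the digest depends on an error rate that Bob computes later. Eve must therefore produce an *exact* number of errors.

**Lemma 2.** Let $p=1/2$ and let $w$ be an integer with $1\le w\le L/4$. If $\Delta_s\ne w$ on $\mathcal F\times\mathcal G$, then
$$\mu(\mathcal F)\nu(\mathcal G)\le e^{-w^2/(9N)}.$$

The proofs are in Appendices A and B. They adapt Talagrand's induction [15] and the density increment of Frankl and Rödl [16] to subsequences.

### 3.2 Attack against Protocols 1, 2 and 3

**Theorem 1.** Let $f$ be any function with $\ell$ output bits, and let reconciliation tolerate $w\ge1$ errors. Using quantum memory and altering no classical message except the mask, Eve achieves the following. Every tag is accepted, she knows $s^A$ and $s^B$, and these strings have equal length. Moreover:

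**(a)** In Protocols 1 and 3, $d_H(s^A,s^B)<w$. The attack fails with probability at most
$$(N+1)\,2^\ell e^{-w^2/N}.$$

**(b)** In all three protocols, if $w\le N/10$, she can instead achieve $d_H(s^A,s^B)=w$. The attack fails with probability at most
$$(N+1)\,2^\ell e^{-w^2/(9N)}.$$

Whenever this error rate is acceptable to them, Alice and Bob finish with the same key, and Eve knows it.

*Attack actions.*

1. Eve stores Alice's qubits. She sends Bob halves of $N$ pairs $(|00\rangle+|11\rangle)/\sqrt2$.
2. She forwards every message that precedes the mask. She measures the stored qubits and her halves of the pairs in the announced bases.
3. Her results give the entire raw key $x$ of the announcing party. They also give a string $y$ that agrees with the selector's raw key wherever the bases match.
4. She intercepts the mask $c$ and computes the selector's sifted key $s=y|_c$.
5. In Protocols 1 and 3 she sets $F(c)=f(c)$. In Protocol 2 she sets $F(c)=f(\text{nonce},c,w/|c|)$, where $|c|$ is the weight.
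6. She searches for $\tilde c$ with $|\tilde c|=|c|$ and $F(\tilde c)=F(c)$. She requires $\Delta_s(\tilde c,x)<w$ in case (a) and $\Delta_s(\tilde c,x)=w$ in case (b).
7. She delivers $\tilde c$ and forwards all tags and later messages unchanged.

*Proof.* Suppose the search succeeds. The two sifted keys are then $s$ and $x|_{\tilde c}$, and Eve knows both. In Protocols 1 and 3 the only altered message has an unchanged digest. In Protocol 2 Bob corrects exactly $w$ errors and reports $w/|c|$, so both parties compute the digest $F(c)$ for his messages. Alice's messages are unaltered. Hence every tag is accepted.

It remains to bound the probability that the search fails. Condition on the nonce, if there is one. The strings $c$, $x$ and $y$ are independent and uniform. Define
$$\mathcal F_{L,z}=\{c':|c'|=L,\ F(c')=z\}.$$
Let $\mathcal G_{L,z,s}$ be the set of $x$ for which no mask in $\mathcal F_{L,z}$ meets the requirement of step 6. Then
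$$\Pr[\text{search fails}]\le\sum_{L,z}\ \max_s\ \mu(\mathcal F_{L,z})\,\nu(\mathcal G_{L,z,s}).\tag{1}$$
There are at most $(N+1)2^\ell$ terms, so Lemma 1 gives (a).

For (b), Lemma 2 bounds the at most $N2^\ell$ terms with $L\ge4w$. By Hoeffding's inequality, the other terms sum to at most
$$\Pr[\,|c|<0.4N\,]\le e^{-N/50}\le e^{-w^2/(9N)}.\qquad∎$$

For example, let $\ell=256$.

- With $N=2^{20}$ and $w=2^{14}$, an error rate of about 3.1%, attack (a) fails with probability below $2^{-93}$.
- With $N=2^{24}$ and $w=3\cdot2^{16}$, about 2.3%, attack (b) fails with probability below $2^{-89}$.

Inefficient detectors do not prevent the attack. In Protocol 3, Bob announces the set of detected positions and Eve works inside it. In Protocols 1 and 2, suppose each signal is detected independently with probability $\eta$. Eve enlarges the support of $c$ by adding each other position with probability $\eta/(2-\eta)$. Given the enlarged set, $c$ is uniform on it. In both cases the theorem applies with $N$ replaced by the size of the set.

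### 3.3 Attack against any classical code with a short key

**Corollary 1.** In Protocol 1 or 3, let the mask be protected by any classical non-interactive code with a $\kappa$-bit key and deterministic verification. Tags may be randomized and arbitrarily long. Then Theorem 1(a) holds with $\ell$ replaced by $2^\kappa$, where Eve now also replaces the mask's tag.

*Proof.* Let $S(c,t)$ be the set of keys under which the pair $(c,t)$ is accepted. The intercepted pair is valid, so every pair with the same set is valid too. For each of the $2^{2^\kappa}$ sets $S$, let $\mathcal F_{L,S}$ contain the masks $c'$ of weight $L$ such that $S(c',t')=S$ for some $t'$.

Eve searches $\mathcal F_{|c|,S(c,t)}$ and attaches the corresponding tag. These classes may overlap, but (1) still holds as a union bound. ∎

Put $w=qN/2$ for a fixed tolerated error rate $q$. Every such code with
$$\kappa\le\log N-2\log(1/q)-2\tag{2}$$
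then gives Eve the final key with probability $1-e^{-\Omega(N)}$.

### 3.4 Attack without quantum memory

**Theorem 2.** In Protocol 1, suppose the link delivers each signal independently with probability $2p\le1/2$. Let $f$ be any function with $\ell$ output bits, and let $0<w\le pN$.

Without quantum memory, Eve can have all tags accepted and learn a string $s$ with $d_H(s,s^A)<w$ and $d_H(s,s^B)<2w$. She fails with probability at most
$$(N+3)\,2^\ell e^{-w^2/(5pN)}.$$

If reconciliation tolerates $3w$ errors, both Bob and Eve then decode $s^A$ from the syndrome. The sifted keys have about $pN$ bits, while $w=O\big(\sqrt{pN(\ell+\log N)}\big)$ suffices.

*Proof.* Eve measures the qubits in random bases at Alice's output. She sends Bob fresh states over the link, with random bits $y$ and random bases $b^E$.

When Alice announces her bases $b^A$, Eve keeps each bit measured in the correct basis with probability $4p$ and writes $\perp$ everywhere else. The resulting string $x$ has law $\nu$ and is independent of $b^A$.

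She next replaces $b^A$ by a string $\tilde b$ with $f(\tilde b)=f(b^A)$ and $d_H(\tilde b,b^E)<w/p$. Two subsets of $\{0,1\}^N$ at distance at least $v$ have uniform measures whose product is at most $e^{-v^2/N}$ [15, Prop. 2.1.1]. Summing over the fibres of $f$ shows that this step fails with probability at most $2^\ell e^{-w^2/(p^2N)}$.

Bob's mask $c$ has law $\mu$ and is independent of $(x,y,b^E,\tilde b)$. His sifted key agrees with $s=y|_c$ except at selected positions where $\tilde b$ and $b^E$ differ. The number of those positions is binomial with mean below $w$. By Chernoff's bound it reaches $2w$ with probability at most $e^{-w/3}$.

Finally Eve replaces $c$ as in Theorem 1(a). By (1) and the second bound of Lemma 1, this fails with probability at most $(N+1)2^\ell e^{-w^2/(5pN)}$. On success, $d_H(s,s^A)\le\Delta_s(\tilde c,x)<w$. Each of the two earlier failure probabilities is at most $2^\ell e^{-w^2/(5pN)}$. ∎

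### 3.5 Discussion of attacks

At error rate $q$, Theorem 1(a) handles every digest rate $\ell/N$ below $q^2/(4\ln2)$. This is optimal up to the constant, since an $N$-bit digest can contain the whole mask.

The generality has a price. For random $f$, the attacks in [1] allow for fewer errors, and their attack on Protocol 3 needs no quantum memory. As there, Eve's computing power is unbounded.

Some restriction on the protocol is unavoidable in the conjecture of [1]. A two-step code does authenticate messages from a set on which $f$ is injective. The interactive protocol of [12] uses one short authentic string to authenticate a long message.

## 4 Countermeasures

Corollary 1 shows that no classical tag protects Protocols 1 and 3 with a key of bounded length. We now show that a quantum tag can.

### 4.1 Authentication with mixed-state tags

Let $T=2^\tau$. The key $k$ is uniform over $K=T^2$ values. The tag has dimension $D=Tr$, where $r$ is a power of two. A public family of unitaries $U_{k,m}$ on $\mathbb C^D$ specifies the code.

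1. To send $m\in\{0,1\}^n$, Alice privately draws a uniform $j\in\{1,\dots,r\}$. She transmits $m$ and the state $U_{k,m}|0^\tau\rangle|j\rangle$.
2. On receiving $m'$ and a state, Bob applies $U_{k,m'}^\dagger$. He measures the first $\tau$ qubits and accepts if all results are zero.

Bob does not need $j$. The tag space can therefore grow with $n$ at no cost in shared key.

**Theorem 3.** Let $n,\sigma\ge1$ and $\tau\ge4$ be integers, and put $u=n+\tau+\sigma$. The unitaries can be derived from a public random string of length $\mathrm{poly}(u)$ so that:

- the circuit for $U_{k,m}$ is computable in time $\mathrm{poly}(u)$;
- the tag has fewer than $\tau+2\log u+14$ qubits;
- for all but a fraction $2^{-\sigma}$ of the public strings, the code is $\epsilon$-secure with $\epsilon=2^{3-\tau}$.

The secret key thus has $2\tau=2\log(1/\epsilon)+6$ bits for every $n$.

The proof is in Appendix C. The public string is part of the specification, as $f$ was. It is fixed once, known to Eve, and used in all sessions.

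The proof uses the fact that tuples of large matrices can be pairwise well separated in great numbers, even when the length of the tuples is fixed. Pisier studied this phenomenon for quantum expanders [17]. Related ideas appear in entanglement testing with constant communication [18], information locking [19] and mixed-state fingerprinting [20]. Our tags are mixed states, so they lie outside the class treated in [14].

The code is composable. Given an ideal authentic channel that Eve may block, a simulator draws its own key, produces the tag and runs Bob's test. It delivers Alice's message exactly when that message is accepted. The real and simulated systems coincide unless a forgery is accepted. Any QKD protocol that is secure over authentic channels therefore remains secure, with an additional error $\epsilon$ per tag.

### 4.2 Optimality of the key length

**Theorem 4.** Consider an $\epsilon$-secure scheme for at least two possible messages, using finitely many rounds of finite-dimensional classical or quantum communication. Suppose the only shared resource is a classical key with distribution $\pi$. Then
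$$\epsilon^2\ge\sum_k\pi(k)^2.$$
In particular, a key of $\kappa$ bits requires $\kappa\ge2\log(1/\epsilon)$.

This extends the classical lower bound of [12] to quantum protocols. The proof, in Appendix D, applies Kitaev's coin-flipping argument in the form given in [21].

For $\epsilon\approx2^{-63}$, the key lengths in bits compare as follows.

| Message length in bits | $10^{12}$ | $10^{18}$ | $10^{24}$ | $2^{200}$ |
|---|---|---|---|---|
| Countermeasure of [1] | 260 | 298 | 338 | 576 |
| Theorem 3 | 132 | 132 | 132 | 132 |
| Lower bound, Theorem 4 | 126 | 126 | 126 | 126 |

Theorem 3 requires quantum computation and faithful transmission of the tag. We do not claim that it suits present QKD hardware.

## 5 Conclusions

No choice of public hash function with a short digest rescues the three protocols of [1]. Under immediate authentication, no classical code with a key as short as (2) does so either. In each case Eve needs to change only the mask and, at most, its tag.

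With quantum tags, the dependence of the key on the message length disappears, and no interaction is needed. For $\epsilon=2^{-1},2^{-2},\dots$, the shortest classical key that authenticates a message of any given length has between $2\log(1/\epsilon)$ and $2\log(1/\epsilon)+6$ bits. It remains open whether a length-independent key can be achieved non-interactively with BB84 states alone.

## References

1. C. Pacher, A. Abidin, T. Lorünser, M. Peev, R. Ursin, A. Zeilinger, J.-Å. Larsson, Attacks on quantum key distribution protocols that employ non-ITS authentication, arXiv:1209.0365.
2. C. H. Bennett, G. Brassard, Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, 175 (1984).
3. M. Peev et al., Int. J. Quantum Inf. 3, 225 (2005).
4. T. Beth, J. Müller-Quade, R. Steinwandt, Quantum Inf. Comput. 5, 181 (2005).
5. A. Abidin, J.-Å. Larsson, Int. J. Quantum Inf. 7, 1047 (2009).
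6. N. Lütkenhaus, Phys. Rev. A 59, 3301 (1999).
7. M. N. Wegman, J. L. Carter, J. Comput. Syst. Sci. 22, 265 (1981).
8. C. Battarbee, S. Goswami, E. Kashefi, M. Doosti, Authentication in quantum networks, arXiv:2606.30636.
9. E. O. Kiktenko et al., Lightweight authentication for quantum key distribution, IEEE Trans. Inf. Theory 66 (2020).
10. C. De Lazzari et al., Send the key in cleartext, arXiv:2603.25496.
11. P. Gemmell, M. Naor, Codes for interactive authentication, CRYPTO 1993.
12. M. Naor, G. Segev, A. Smith, Tight bounds for unconditional authentication protocols in the manual channel and shared key models, CRYPTO 2006.
13. M. Curty, D. J. Santos, Quantum authentication of classical messages, arXiv:quant-ph/0103122.
14. G. M. Nikolopoulos, M. Fischlin, Information-theoretically secure data origin authentication with quantum and classical resources, arXiv:2011.06849.
15. M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IHÉS 81, 73 (1995).
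16. P. Frankl, V. Rödl, Forbidden intersections, Trans. Amer. Math. Soc. 300, 259 (1987).
17. G. Pisier, Quantum expanders and geometry of operator spaces, J. Eur. Math. Soc. 16 (2014); part II, arXiv:1211.1055.
18. D. Aharonov et al., Local tests of global entanglement and a counterexample to the generalized area law, FOCS 2014.
19. O. Fawzi, P. Hayden, P. Sen, From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking, J. ACM 60 (2013).
20. D. Gavinsky, T. Ito, Quantum fingerprints that keep secrets, Quantum Inf. Comput. 13 (2013).
21. G. Gutoski, J. Watrous, Toward a general theory of quantum games, arXiv:quant-ph/0611234.
22. U. Haagerup, S. Thorbjørnsen, Random matrices and K-theory for exact C\*-algebras, Doc. Math. 4, 341 (1999).
23. R. O'Donnell, R. A. Servedio, P. Paredes, Explicit orthogonal and unitary designs, arXiv:2310.13597.

## Appendix A. Proof of Lemma 1

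Assume that $\mathcal F$ is nonempty, and put $\phi(x)=\min_{c\in\mathcal F}\Delta_s(c,x)$. For $\lambda\ge0$ we prove by induction on $N$ that
$$\mu(\mathcal F)\,\mathbb E_\nu e^{\lambda\phi}\le C^N,\qquad C=1+2p(1-p)(\cosh\lambda-1).\tag{3}$$
If $s$ is empty, which includes the case $N=0$, then $\phi=0$ and (3) holds.

Otherwise let $\mathcal F_i=\{c':ic'\in\mathcal F\}$ and $\mu_i=\mu(\mathcal F_i)$ for $i=0,1$. Then $\mu(\mathcal F)=(1-p)\mu_0+p\mu_1$. Define $\phi_0$ from $\mathcal F_0$ and $s$. Define $\phi_1$ from $\mathcal F_1$ and $s$ with its first bit removed. We have
$$\phi(x_1x')=\min\{\phi_0(x'),\ \mathbf 1[x_1\ne s_1]+\phi_1(x')\}.$$
Since $x_1=s_1$ with probability $p$, the induction hypothesis gives, with $1/0=\infty$,
$$\mathbb E e^{\lambda\phi}\le C^{N-1}\left[p\min\Big\{\frac1{\mu_0},\frac1{\mu_1}\Big\}+(1-p)\min\Big\{\frac1{\mu_0},\frac{e^\lambda}{\mu_1}\Big\}\right].$$

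If $\mu_0\ge\mu_1$, the bracket equals $1/\mu_0\le1/\mu(\mathcal F)$.

If $\mu_0<\mu_1$, put $v=\max\{\mu_0/\mu_1,e^{-\lambda}\}\in[e^{-\lambda},1]$. The bracket equals $(p+(1-p)/v)/\mu_1$, and $\mu(\mathcal F)\le\mu_1(p+(1-p)v)$. Their product is at most
$$1+p(1-p)(v+1/v-2)\le C.$$
This proves (3).

Since $\phi\ge w$ on $\mathcal G$, Markov's inequality gives $\mu(\mathcal F)\nu(\mathcal G)\le e^{-\lambda w}C^N$.

For the first bound, use $C\le\cosh^2(\lambda/2)\le e^{\lambda^2/4}$ and take $\lambda=2w/N$. For the second, use $C\le e^{1.2p\lambda^2}$, valid for $\lambda\le1$, and take $\lambda=w/(2pN)$. ∎

## Appendix B. Proof of Lemma 2

Assume that both sets are nonempty. Put $\gamma=2w/(9N)\le1/18$ and $\delta=e^\gamma-1<1/9$.

We delete coordinates one at a time. Throughout, we maintain sets $\mathcal F,\mathcal G$, a target $s$, and an integer interval $[a,b]$ that $\Delta_s$ avoids on $\mathcal F\times\mathcal G$. Initially $a=b=w$. We stop when $a=0$ or $s$ is empty.

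Define $\mathcal F_0,\mathcal F_1$ as in Appendix A. Let $\mathcal G_=$ and $\mathcal G_{\ne}$ be the sets of tails of those strings in $\mathcal G$ whose first bit equals $s_1$ or differs from it, respectively. There are $\alpha\in[-1,1]$ and $\beta\in[0,1]$ with
$$\mu(\mathcal F_1)=(1+\alpha)\mu(\mathcal F),\qquad \mu(\mathcal F_0)=(1-\alpha)\mu(\mathcal F),$$
$$\nu(\mathcal G_=\cup\mathcal G_{\ne})=(1+\beta)\nu(\mathcal G),\qquad \nu(\mathcal G_=\cap\mathcal G_{\ne})=(1-\beta)\nu(\mathcal G).$$
Apply the first rule whose condition holds.

1. If $\alpha\ge\delta$, pass to $\mathcal F_1$ and the larger of $\mathcal G_=,\mathcal G_{\ne}$, and delete $s_1$. The avoided interval is $[a,b]$ or $[a-1,b-1]$, respectively.
2. If $(1-\alpha)(1+\beta)\ge1+\delta$, pass to $\mathcal F_0$ and $\mathcal G_=\cup\mathcal G_{\ne}$. The target and the interval are unchanged.
3. Otherwise pass to $\mathcal F_1$ and $\mathcal G_=\cap\mathcal G_{\ne}$, and delete $s_1$. Both values of the deleted bit occurred in $\mathcal G$, so the avoided interval widens to $[a-1,b]$.

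Rules 1 and 2 multiply $\mu(\mathcal F)\nu(\mathcal G)$ by at least $e^\gamma$.

Under rule 3 we have $\alpha<\delta$ and $\beta<2\delta/(1-\delta)$. The multiplier is then
$$(1+\alpha)(1-\beta)=2-2\alpha\beta-(1-\alpha)(1+\beta)\ge1-\delta-\frac{4\delta^2}{1-\delta}=\frac{(1+\delta)(1-3\delta)}{1-\delta}.$$
This is at least $e^{-2\gamma}$, because $(1+\delta)^3(1-3\delta)\ge1-9\delta^2\ge1-\delta$. In particular the sets stay nonempty, so a coordinate remains as long as $s$ is nonempty.

Suppose rules 1 and 2 are used $g$ times in total and rule 3 is used $v$ times. Then $v\le w$, and the final interval has $b-a=v$. The initial and final products of measures, $M$ and $M'$, satisfy
$$M\le M'e^{-\gamma(g-2v)}.$$

If the process stops with $s$ empty, then $g+v\ge L\ge4w$. Hence $g-2v\ge w$ and $M\le e^{-\gamma w}=e^{-2w^2/(9N)}$.

Otherwise it stops with $a=0$. Then $g+v\ge w$, and $\Delta_s>v$ on the final sets. Lemma 1 gives $M'\le e^{-v^2/N}$, so
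$$\ln M\le-\frac{v^2}N-\gamma(w-3v)\le\frac94\gamma^2N-\gamma w=-\frac{w^2}{9N}.\qquad∎$$

## Appendix C. Proof of Theorem 3

Define the rank-$r$ projectors
$$P_{k,m}=U_{k,m}\big(|0^\tau\rangle\langle0^\tau|\otimes I_r\big)U_{k,m}^\dagger.$$
Alice's tag is $P_{k,m}/r$, and Bob's accepting outcome is $P_{k,m'}$. For $m\ne m'$ put
$$X_{m,m'}=\sum_kP_{k,m'}\otimes\overline{P_{k,m}}\ \ge0,$$
where the bar denotes entrywise conjugation.

### C.1 From forgeries to operator norms

**Lemma 3.** If $\|X_{m,m'}\|\le8$ for all $m\ne m'$, the code is $(8/T)$-secure.

*Proof.* Before she sees the tag, Eve's state is independent of $k$. We may therefore fix $m$ and absorb that state into her operation. The operation is an instrument with classical outcome $m'$ and Kraus operators $A_{m',i}$ on $\mathbb C^D$, with $\sum_{m',i}A_{m',i}^\dagger A_{m',i}=I$. This includes choosing $m'$ by measuring the tag.

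Write $|A\rangle=\sum_{a,b}A_{ab}|a\rangle|b\rangle$. For projectors $P,Q$ we have $\operatorname{tr}(PAQA^\dagger)=\langle A|P\otimes\overline Q|A\rangle$. The forgery probability is therefore
$$\frac1{Kr}\sum_{m'\ne m}\sum_i\langle A_{m',i}|X_{m,m'}|A_{m',i}\rangle\le\frac8{Kr}\sum_{m',i}\operatorname{tr}A_{m',i}^\dagger A_{m',i}=\frac{8D}{Kr}=\frac8T.$$

Submitting $m'$ before Alice has sent anything is equivalent to discarding the tag of some $m\ne m'$. It obeys the same bound. ∎

### C.2 Haar-random unitaries

**Lemma 4.** If the $U_{k,m}$ are independent and Haar distributed and $T\ge16$, then for each $m\ne m'$,
$$\Pr\big[\|X_{m,m'}\|>7\big]\le2D^2e^{-r/64}.$$

*Proof.* We use the following estimate [22, Theorem 3.3]. Let the $Y_i$ be independent $r\times r$ matrices with independent centred complex Gaussian entries of variance $1/r$. Let the $a_i$ be possibly rectangular matrices with $\|\sum a_i^\dagger a_i\|\le\theta$ and $\|\sum a_ia_i^\dagger\|\le1$, where $\theta\ge1$. Then $S=\sum a_i\otimes Y_i$ satisfies
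$$\mathbb E\,e^{tS^\dagger S}\le\exp\!\big((1+\sqrt\theta)^2t+(1+\theta)^2t^2/r\big)\,I\qquad\text{for }0\le t\le \frac r{2\theta}.\tag{4}$$

Fix projectors $B_1,\dots,B_K$ on $\mathbb C^{D'}$ with $\|\sum B_k\|\le\theta T$. Let the $G_k$ be independent $D\times r$ complex Gaussian matrices with entry variance $1/D$. Put
$$S=\sum_k|k\rangle\otimes B_k\otimes G_k^\dagger.$$
Splitting each $G_k^\dagger$ into $T$ square blocks brings $S$ into the form above, with coefficients $a_{ki}=T^{-1/2}|k\rangle\otimes B_k\otimes\langle i|$. These satisfy
$$\sum a_{ki}^\dagger a_{ki}=\frac1T\sum_kB_k\otimes I_T,\qquad\sum a_{ki}a_{ki}^\dagger=\sum_k|k\rangle\langle k|\otimes B_k,$$
so (4) applies.

We pass from Gaussian matrices to projectors by a standard comparison (cf. [17]). In the polar decomposition $G_k=V_k|G_k|$, the isometry $V_k$ is Haar distributed and independent of $|G_k|$. Unitary invariance gives $\mathbb E|G_k|=\chi I$ for a scalar $\chi$.

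A uniformly chosen singular value of $G_k$ has mean $\chi$, second moment $1$ and fourth moment $1+1/T$. Hölder's inequality yields $\chi^2\ge T/(T+1)\ge16/17$.

The function $S\mapsto\operatorname{tr}e^{tS^\dagger S}$ is convex, since it is a nonnegative combination of powers of Schatten norms. Apply Jensen's inequality conditionally on the $V_k$. With $Z=\sum_kB_k\otimes V_kV_k^\dagger$, this gives
$$\mathbb E\operatorname{tr}e^{t\chi^2Z}\le\mathbb E\operatorname{tr}e^{tS^\dagger S}.$$
By (4) and Markov's inequality,
$$\Pr[\|Z\|>y]\le D'D\exp\!\Big(t\Big[(1+\sqrt\theta)^2+(1+\theta)^2\frac tr-\frac{16}{17}y\Big]\Big).\tag{5}$$

We apply (5) twice. First take $D'=1$, $B_k=1$, $\theta=T$, $y=2T$ and $t=r/(8T)$. For $T\ge16$ the exponent is at most
$$\frac r8\Big(\frac{25}{16}+\frac{289}{2048}-\frac{32}{17}\Big)<-\frac r{64}.$$
Thus $\|\sum_kP_{k,m'}\|\le2T$, except with probability $De^{-r/64}$.

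Now condition on projectors $B_k=P_{k,m'}$ that satisfy this bound. The $\overline{P_{k,m}}$ are still independent Haar projectors. Take $D'=D$, $\theta=2$, $y=7$ and $t=r/24$. The exponent is
$$\frac r{24}\Big(3+2\sqrt2+\frac38-\frac{112}{17}\Big)<-\frac r{64}.$$
Adding the two failure probabilities proves the lemma. ∎

### C.3 Efficient unitaries

Let $r$ be the power of two with $2^{13}u^2\le r<2^{14}u^2$. This gives the stated tag size. Put $J=60u$. Since $u\ge6$,
$$2n+\sigma+2\log D+2\le2u+30+4\log u\le10u.\tag{6}$$
Consequently $\log(2D^2K^J)\le10u+120u\tau\le128u^2\le r/64$. We always have $\|X_{m,m'}\|\le K$, so Lemma 4 gives
$$\mathbb E_{\rm Haar}\operatorname{tr}X_{m,m'}^J\le D^2\big(7^J+2D^2K^Je^{-r/64}\big)\le D^2(7^J+1).\tag{7}$$

By [23, Theorem 1.1], there is a deterministic algorithm that maps a uniform seed to a circuit $U$ on $\log D$ qubits, such that $\mathbb E[U^{\otimes J}\otimes\overline U^{\otimes J}]$ is within $\zeta$ of its Haar value in trace norm. Its seed length and running time are polynomial in $\log D$, $J$ and $\log(1/\zeta)$. Choose $\zeta=D^{-5J}/(2J)$.

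The public string specifies a uniformly random polynomial of degree below $2J$ over a binary field. The field is large enough to encode both a pair $(k,m)$ and a seed. The value of the polynomial at $(k,m)$ supplies the seed for $U_{k,m}$. Any $2J$ of these unitaries are independent, and all sizes are polynomial in $u$.

Expanded in matrix entries, $\operatorname{tr}X_{m,m'}^J$ is a sum of $K^J(Dr)^{2J}=D^{4J}$ monomials with coefficient one. Each monomial involves at most $2J$ unitaries, so its expectation factorizes over them.

Each factor has modulus at most one. It has the same degree $i\le J$ in the entries of one unitary $U$ as in their conjugates. Multiplying it by $(\sum_a|U_{a1}|^2)^{J-i}=1$ shows that its mean is within $D^J\zeta$ of the Haar mean.

The expectation of the trace therefore differs from its Haar value by at most $2JD^{5J}\zeta=1$. By (7), it is at most $2D^27^J$.

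Finally, $(7/8)^6<1/2$. Markov's inequality, a union bound and (6) give
$$\Pr\big[\exists\,m\ne m':\|X_{m,m'}\|>8\big]\le2^{2n+1}D^2(7/8)^J\le2^{2n+1+2\log D-10u}\le2^{-\sigma}.$$
Lemma 3 completes the proof. ∎

## Appendix D. Proof of Theorem 4

We use two facts from [21].

- Each outcome of an interactive strategy is represented by a positive semidefinite operator. The joint probability of two parties' outcomes is the inner product $\langle A,B\rangle$ of their operators.
- If $p_A$ is the largest probability with which an opponent can force the outcome represented by $A$, then $A\le p_AR$ for some valid non-measuring strategy $R$ of the same party.

Fix messages $m_0\ne m_1$ and consider an auxiliary experiment. Alice and Bob draw *independent* keys from $\pi$ and run the scheme with input $m_0$. After making his decision, Bob sends his key to Alice.

Let $A$ represent Alice's outcome that the received key equals her own. Let $B$ represent Bob's outcome that he accepted $m_0$. Whenever the keys coincide, both outcomes occur. Hence
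$$\langle A,B\rangle\ge\sum_k\pi(k)^2.$$

Let $p_A$ and $p_B$ be the largest probabilities with which an opponent can force these outcomes. Forcing $B$ is an impersonation of Alice, since Bob reveals his key only after deciding. So $p_B\le\epsilon$.

Forcing $A$ means guessing Alice's key after one run with her on $m_0$. In the real scheme, Eve can do this and then run Alice's algorithm with Bob on $m_1$, using the guessed key. A correct guess leads to acceptance, so $p_A\le\epsilon$.

Therefore
$$\sum_k\pi(k)^2\le\langle A,B\rangle\le p_A\langle R,B\rangle\le p_Ap_B\le\epsilon^2.$$
For a key of $\kappa$ bits, the Cauchy–Schwarz inequality gives $\sum_k\pi(k)^2\ge2^{-\kappa}$. ∎
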